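\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Real}{Re}
\renewcommand{\phi}{\varphi}
\def\sa{\mathfrak a}
\def\cS{{\mathcal S}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\B{\mathbb{B}}

\title[The Levine--Weinberger inequality under rotational symmetry]{The Levine--Weinberger inequality on non-convex domains with rotational symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

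\begin{document}

\begin{abstract}
Levine and Weinberger showed that on a convex domain in $\R^d$ the $(k+d)$-th Neumann Laplacian eigenvalue does not exceed the $k$-th Dirichlet eigenvalue, and convexity is conjectured to be superfluous. We prove the conjecture, with strict inequality and for all $k$ and all $d \geq 3$, for Lipschitz domains that are invariant under the rotations of $\lfloor d/2 \rfloor$ mutually orthogonal planes. This covers every solid of revolution and every Reinhardt domain, with no condition on curvature or topology. The main tool is a family of test functions indexed by Lorentz boosts, to which a degree argument is applied.
\end{abstract}

\maketitle

\section{Introduction}

By how many indices does the Neumann spectrum of a Euclidean domain run ahead of its Dirichlet spectrum? The expected answer is: at least by the dimension of the space. In this article we confirm this for a large class of non-convex domains in dimensions three and higher.

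For a bounded, connected Lipschitz domain $\Omega \subset \R^d$, $d \geq 2$, we write
\begin{align*}
 0 = \mu_1 < \mu_2 \leq \mu_3 \leq \dots \qquad \text{and} \qquad 0 < \lambda_1 < \lambda_2 \leq \lambda_3 \leq \dots
\end{align*}
for the Neumann and the Dirichlet eigenvalues of $-\Delta$, repeated according to multiplicity. The theorem of Friedlander \cite{F91} and Filonov \cite{F05} states that $\mu_{k+1} < \lambda_k$ for every $k$. On convex domains one has
\begin{align}\label{eq:LW}
 \mu_{k + d} \leq \lambda_k, \quad k \in \N,
\end{align}
by the work of Payne \cite{P55} for $d = 2$ and of Levine and Weinberger \cite{LW86} for general $d$. The latter also obtained smaller shifts under weaker curvature conditions. The validity of \eqref{eq:LW} on all domains is a long-standing conjecture, see \cite[Conjecture~3.2.42]{LMP}.

In the plane, Rohleder \cite{R25} replaced convexity by simple connectivity, and he later showed that the inequality is then strict \cite{R26}. The inequality $\mu_3 < \lambda_1$ was proven for all planar Lipschitz domains by Tang and Zhang \cite{TZ26} and for $d \geq 3$ by Filonov \cite{F26b}. Larger shifts are known when $k$ is large \cite{FG24,SF10}, and when $d$ is large and either $k = 1$ or $\Omega$ lies in a sufficiently narrow layer, as convex domains do \cite{F26a}. The argument of \cite{R25} rests on a feature of the two-dimensional Hodge decomposition, cf.\ \cite{FGM24,HMZ24}, and does not give \eqref{eq:LW} for $d \geq 3$.

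Our result is that
\begin{align}\label{eq:goal}
 \mu_{k + d} < \lambda_k, \quad k \in \N,
\end{align}
holds whenever $d \geq 3$ and $\Omega$ is invariant under the rotations of each of $\lfloor d/2 \rfloor$ mutually orthogonal planes. Such a domain is generated by a profile of dimension $\lceil d/2 \rceil$, whose shape is not restricted. In $\R^3$ we obtain
\begin{align*}
 \mu_{k + 3} < \lambda_k, \quad k \in \N,
\end{align*}
for all solids of revolution, including solid tori and bodies with cavities, and this shift is optimal. Theorem~\ref{thm:main} also gives intermediate shifts for smaller symmetry groups. We do not settle the conjecture for domains without symmetry; Remark~\ref{rem:limits} explains where the symmetry is needed.

The proof compares the Neumann and Dirichlet spectral subspaces up to $\lambda_k$ as representations of the symmetry group. Their difference is again a representation, and we show that either its dimension is at least $d$ or the rotations of each plane act non-trivially on it. To this end we consider the highest angular momentum occurring among the Neumann eigenfunctions below $\lambda_k$. If it is positive, we turn Dirichlet eigenfunctions into Neumann test functions by solving constant coefficient equations in the whole space. Since $|\nabla u|^2 - \lambda_k |u|^2$ has Lorentzian signature, there is one such construction for each Lorentz boost, and the resulting family is topologically non-trivial. This forces an additional Neumann eigenvalue (Section~\ref{sec:top}). If the highest angular momentum is zero, the domain is thin on average. This is impossible for $d \leq 11$ and produces a shift of at least $d$ for $d \geq 12$ (Section~\ref{sec:thin}).

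Several ingredients go back to earlier work. Adding Helmholtz solutions to Dirichlet eigenfunctions is the method of \cite{F91,F05,SF10}. The comparison with a homogeneous medium in Lemma~\ref{lem:boost} is in the spirit of Hashin and Shtrikman \cite{HS62}, and Lemma~\ref{lem:Bott} is a form of the non-triviality of the Bott class \cite{ABS64}. In Section~\ref{sec:thin} we use Barta's inequality and Kr\"oger's averaging \cite{K92}. Helmholtz solutions adapted to a thin domain were combined with the Faber--Krahn inequality in \cite{F26a}.

\section{Preliminaries}\label{sec:prel}

Throughout, $\Omega \subset \R^d$ is a bounded, connected Lipschitz domain, $d \geq 3$, and functions are complex-valued. We fix $k \in \N$ and dilate $\Omega$ so that
\begin{align*}
 \lambda_k = 1.
\end{align*}
On $H^1(\Omega)$ we consider the form
\begin{align*}
 \sa[u,v] = \int_\Omega \big( \langle \nabla u, \nabla v \rangle - u \overline{v} \big), \qquad \sa[u] := \sa[u,u].
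\end{align*}
For vector-valued functions we sum over the components. Functions on $\R^d$ are restricted to $\Omega$, and functions in $H_0^1(\Omega)$ are extended by zero, without change of notation.

Let $E$ be the span of the Dirichlet eigenfunctions with eigenvalues in $(0,1]$, let $V$ be the span of the Neumann eigenfunctions with eigenvalues in $[0,1)$, and let $\Pi$ be the orthogonal projection onto $V$ in $L^2(\Omega)$. Then $\dim E \geq k$ and $\sa[\phi] \leq 0$ for $\phi \in E$. Expansion in Neumann eigenfunctions shows that, for $u \in H^1(\Omega)$,
\begin{align}\label{eq:positive}
 \Pi u = 0 \quad \Longrightarrow \quad \sa[u] \geq 0,
\end{align}
and that equality holds in \eqref{eq:positive} only if $\sa[u,v] = 0$ for all $v \in H^1(\Omega)$. We set
\begin{align*}
 M := V \ominus \Pi E, \qquad m := \dim M, \qquad \cS := \{ u \in H^1(\Omega) : -\Delta u = u \}.
\end{align*}
Note that $\sa[\phi,u] = 0$ for $\phi \in H_0^1(\Omega)$ and $u \in \cS$.

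\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
 \item[(i)] $\Pi$ is injective on $E$. In particular, $\mu_{k+m} < \lambda_k$.
 \item[(ii)] If $\sa$ is negative definite on a subspace $Y \subset \cS$, then $\dim Y \leq m$.
 \item[(iii)] For each unit vector $\omega \in \R^d$, the function $e_\omega(x) = e^{i \omega \cdot x}$ is not orthogonal to $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\phi \in E$ and $\Pi \phi = 0$, then equality holds in \eqref{eq:positive}. Thus $-\Delta \phi = \phi$ in all of $\R^d$, and the Fourier transform gives $\phi = 0$. Hence $\dim V = \dim E + m \geq k + m$.

(ii) If $\phi \in E$, $u \in Y$ and $\Pi(\phi + u) = 0$, then $0 \leq \sa[\phi + u] = \sa[\phi] + \sa[u]$. This forces $u = 0$, and then $\phi = 0$ by (i). Thus $\dim V \geq \dim E + \dim Y$.

(iii) Otherwise $\Pi (e_\omega - \phi) = 0$ for some $\phi \in E$. Since $\sa[e_\omega - \phi] = \sa[\phi] \leq 0$, equality holds in \eqref{eq:positive}, and so
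\begin{align*}
 0 = \sa[e_\omega - \phi, e_{\omega'}] = (\omega \cdot \omega' - 1) \int_\Omega e^{i (\omega - \omega') \cdot x} \, dx
\end{align*}
for all unit vectors $\omega'$. This is false for $\omega' \neq \omega$ close to $\omega$.
\end{proof}

Next we provide the topological tool. For each odd $\nu \in \N$ there exist $N \in \N$ and Hermitian $N \times N$ matrices $\gamma_1, \dots, \gamma_\nu$ such that
\begin{align}\label{eq:Clifford}
 \gamma_i \gamma_j + \gamma_j \gamma_i = 2 \delta_{ij}, \qquad \tr (\gamma_1 \cdots \gamma_\nu) \neq 0.
\end{align}
For $\nu = 1$ take $\gamma_1 = 1$. To pass from $\nu$ to $\nu + 2$, take $\gamma_j \otimes \sigma_3$, $I \otimes \sigma_1$ and $I \otimes \sigma_2$, with the Pauli matrices $\sigma_1, \sigma_2, \sigma_3$. We write $\gamma(b) = \sum_j b_j \gamma_j$ for a real vector $b$ with at most $\nu$ entries, so that $\gamma(b)^2 = |b|^2$. The open unit ball in $\R^\nu$ is denoted by $\B^\nu$ and its volume by $v_\nu$.

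\begin{lemma}\label{lem:Bott}
Let $\nu$ be odd and let $F \neq \{0\}$ be a finite-dimensional complex vector space. Let $Z(b)$, $b \in \overline{\B^\nu}$, be a continuous family of linear operators on $F \otimes \C^N$ with $Z(b) = - I \otimes \gamma(b)$ for $|b| = 1$. Then $Z(b)$ has an eigenvalue in $i\R$ for some $b \in \B^\nu$.
\end{lemma}

\begin{proof}
Assume the contrary. Extend $Z$ by $- I \otimes \gamma(b)$ to $|b| > 1$ and convolve it with a radial mollifier of small support. This leaves linear functions unchanged. We obtain a smooth family on the ball $U = \{|b| \leq 2\}$ which has no eigenvalues in $i\R$ and equals $- I \otimes \gamma(b)$ on $\partial U$. Let $P(b)$ be its Riesz projection for the left half-plane, and put $S = 2P - I$. Then $S$ is smooth, $S^2 = I$, and on $\partial U$ it coincides with $S_0(b) := \frac12 I \otimes \gamma(b)$.

Since $S$ anticommutes with $dS$ and $\nu$ is odd, $\tr (dS)^\nu = \tr ( S (dS)^\nu S ) = - \tr (dS)^\nu$, so this form vanishes. Applying Stokes' theorem twice, we find
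\begin{align*}
 0 = \int_{\partial U} \tr \big( S (dS)^{\nu - 1} \big) = \int_U \tr (dS_0)^\nu = \nu! \, v_\nu \dim F \, \tr (\gamma_1 \cdots \gamma_\nu),
\end{align*}
which contradicts \eqref{eq:Clifford}.
\end{proof}

Finally, we record some classical facts. Let $j_\alpha$ be the first positive zero of the Bessel function $J_\alpha$. By the Faber--Krahn inequality, the first Dirichlet eigenvalue of a bounded open set $O \subset \R^q$ is at least $j_{q/2-1}^2 (v_q/|O|)^{2/q}$. We have $j_0 > 2.4$ and $j_5 > 8.77$, see \cite[Table~9.5]{AS}. The function $\alpha \mapsto j_\alpha - \alpha$ is positive on $[0,\infty)$, and it is concave by \cite{E77}. Hence it is non-decreasing, and
\begin{align}\label{eq:zeros}
 j_\alpha \geq \alpha + 3.77, \quad \alpha \geq 5.
\end{align}
Moreover, for $t > 0$,
\begin{align}\label{eq:Bessel}
 J_0(t)^2 \leq \frac{2}{\pi t} \qquad \text{and} \qquad J_0(t)^2 - J_1(t)^2 \geq 1 - \frac34 t^2.
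\end{align}
The first inequality is \cite[Theorem~7.31.2]{Sz}. The second follows from $|J_1(t)| \leq t/2$ and $J_0(t)^2 \geq 2 J_0(t) - 1 \geq 1 - t^2/2$.

\section{Test functions for the highest angular momentum}\label{sec:top}

In this section and the next we put $n = d - 2$, write $x = (z,y) \in \R^2 \times \R^n$ and $r = |z|$, and assume that $\Omega$ is invariant under all rotations $R_\theta$ of the variable $z = (x_1,x_2)$. A function $u$ has \emph{weight} $\ell \in \Z$ if $u(R_\theta z, y) = e^{i \ell \theta} u(z,y)$ for all $\theta$. For a weakly differentiable function this implies
\begin{align}\label{eq:weight}
 |\ell| \, |u| \leq |z| \, |\nabla_z u| \quad \text{almost everywhere}.
\end{align}
The projection $\Pi$ preserves weights, and $E$, $V$ and $M$ are the orthogonal sums of their subspaces $E_\ell$, $V_\ell$ and $M_\ell = V_\ell \ominus \Pi E_\ell$ of weight $\ell$. The unitary Fourier transform preserves weights as well. We denote its variable by $\xi = (\zeta,\eta) \in \R^2 \times \R^n$ and write $D = -i\nabla$.

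For $a \in \B^n$ let $\sigma = (1 - |a|^2)^{-1/2}$ and define
\begin{align*}
 L_0(\eta) = \sigma (1 - a \cdot \eta), \qquad L(\eta) = \eta - a + \frac{\sigma^2}{\sigma + 1} \big( a \cdot (\eta - a) \big) a.
\end{align*}
Thus $L(\eta)$ arises from $\eta - a$ by multiplying the component parallel to $a$ by $\sigma$, and $(L_0, L)$ is the image of $(1,\eta)$ under the Lorentz boost with velocity $a$. In particular,
\begin{align}\label{eq:symbol}
 Q(\xi) := |\zeta|^2 + |L(\eta)|^2 = |\xi|^2 - 1 + L_0(\eta)^2.
\end{align}
The boost is a real linear map, so it also preserves the Hermitian Minkowski form on $\C^{1+n}$. Applied to the vector $(u, D_y u)$, this yields the pointwise identity
\begin{align}\label{eq:pointwise}
 |\nabla u|^2 - |u|^2 = |\nabla_z u|^2 + |L(D_y) u|^2 - |L_0(D_y) u|^2.
\end{align}

\begin{lemma}\label{lem:boost}
Let $a \in \B^n$, and let $f \in L^2(\R^d)$ have weight $\ell \geq 1$ and vanish outside $\Omega$. Define $u = T_a f$ by $\widehat u = L_0 \widehat f / Q$. Then $u \in H^1(\R^d)$ has weight $\ell$, and
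\begin{align}\label{eq:boost}
 \sa[u] \leq \int_{\R^d} \frac{|\xi|^2 - 1}{Q(\xi)} |\widehat f(\xi)|^2 \, d\xi,
\end{align}
with equality only if $f = 0$.
\end{lemma}

\begin{proof}
We have $Q(\xi) \geq |\xi - \xi_0|^2$, where $\xi_0 = (0,a)$. The function $\widehat f$ is smooth and, having non-zero weight, vanishes at $\xi_0$. Hence $|\widehat u| \leq C |\xi - \xi_0|^{-1}$ near $\xi_0$, while $|\xi| |\widehat u| \leq C |\widehat f|$ for large $\xi$. As $d \geq 3$, we get $u \in H^1(\R^d)$. The weight is preserved because $L_0/Q$ is radial in $\zeta$.

Put $\beta = \int_{\R^d} L_0^2 |\widehat f|^2 / Q$. By Plancherel's theorem and the support condition on $f$,
\begin{align*}
 \int_{\R^d} \big( |\nabla_z u|^2 + |L(D_y) u|^2 \big) = \beta = \int_\Omega \big( L_0(D_y) u \big) \overline f.
\end{align*}
Integrating \eqref{eq:pointwise} over $\Omega$ and completing the square, we obtain
\begin{align*}
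 \sa[u] = \int_\Omega |f|^2 - \beta - \int_{\R^d \setminus \Omega} \big( |\nabla_z u|^2 + |L(D_y) u|^2 \big) - \int_\Omega |L_0(D_y) u - f|^2.
\end{align*}
By \eqref{eq:symbol}, the first two terms add up to the right-hand side of \eqref{eq:boost}. This proves the inequality.

If equality holds, then $\nabla_z u = 0$ outside $\Omega$, so $u = 0$ there by \eqref{eq:weight}. Moreover, $L_0(D_y) u = f$ in $\Omega$, and therefore in all of $\R^d$. This means $L_0^2 \widehat f = Q \widehat f$, that is, $(|\xi|^2 - 1) \widehat f = 0$. Hence $f = 0$.
\end{proof}

The next proposition is the key step of the article.

\begin{proposition}\label{prop:top}
Let $\ell \geq 1$ be such that $V_\ell \neq \{0\}$ and $V_{\ell + 1} = \{0\}$. Then $M_\ell \neq \{0\}$.
\end{proposition}

\begin{proof}
Assume that $M_\ell = \{0\}$. Then $\Pi : E_\ell \to V_\ell$ is bijective by Lemma~\ref{lem:basic}\,(i); in particular, $E_\ell \neq \{0\}$. Let $\nu$ be the odd number among $n$ and $n + 1$, and choose matrices as in \eqref{eq:Clifford}. We regard the elements of $E_\ell \otimes \C^N$ as $\C^N$-valued functions, on which $\Pi$ and $T_a$ act componentwise.

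\emph{Step 1: a family of negative vectors.} For $a \in \B^n$ and $\phi \in E_\ell \otimes \C^N$, $\phi \neq 0$, let
\begin{align*}
 f = \gamma \big( L(D_y) \big) \phi, \qquad f^+ = (D_1 + i D_2) \phi.
\end{align*}
Both functions are square-integrable and vanish outside $\Omega$, since the components of $\phi$ belong to $H_0^1(\Omega)$. Their weights are $\ell$ and $\ell + 1$, respectively, and $|\widehat f|^2 + |\widehat{f^+}|^2 = Q |\widehat \phi|^2$. Lemma~\ref{lem:boost} therefore gives
\begin{align}\label{eq:sum}
 \sa[T_a f] + \sa[T_a f^+] < \int_{\R^d} (|\xi|^2 - 1) |\widehat \phi|^2 = \sa[\phi] \leq 0.
\end{align}
Since $V_{\ell+1} = \{0\}$, we have $\Pi T_a f^+ = 0$, and so $\sa[T_a f^+] \geq 0$ by \eqref{eq:positive}. Writing $K_a \phi := T_a f$, we conclude that
\begin{align}\label{eq:negative}
 \sa[K_a \phi] < 0, \quad a \in \B^n, \ \phi \neq 0.
\end{align}

\emph{Step 2: the limit $|a| \to 1$.} The operator $K_a$ is the Fourier multiplier with the Hermitian symbol $\kappa_a = L_0 \gamma(L) / Q$. By \eqref{eq:symbol},
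\begin{align*}
 \|\kappa_a(\xi)\|^2 \leq \frac{L_0^2}{Q} = 1 + \frac{1 - |\xi|^2}{Q} \leq 1 + \frac{1}{|\zeta|^2}.
\end{align*}
Moreover, \eqref{eq:weight} applied to $\widehat \phi$ shows that $|\widehat \phi| / |\zeta| \leq |\nabla_\zeta \widehat \phi|$, and the latter function belongs to $L^2(\R^d)$ because $\Omega$ is bounded. If $a$ tends to a unit vector $\omega$, then
\begin{align*}
 \frac{L_0}{\sigma} \to 1 - \omega \cdot \eta, \qquad \frac{L}{\sigma} \to - (1 - \omega \cdot \eta) \omega, \qquad \frac{Q}{\sigma^2} \to (1 - \omega \cdot \eta)^2,
\end{align*}
so $\kappa_a \to - \gamma(\omega)$ almost everywhere. We therefore set $K_a = - \gamma(a)$ for $|a| = 1$. By dominated convergence, $a \mapsto K_a \phi$ is continuous from $\overline{\B^n}$ to $L^2(\R^d) \otimes \C^N$.

\emph{Step 3: the degree argument.} If $n$ is odd, put $\cK(b) = K_b$ for $b \in \overline{\B^\nu}$. If $n$ is even, write $b \in \overline{\B^\nu}$ as $b = (c a, t)$ with $c = \sqrt{1 - t^2}$ and $|a| \leq 1$, and put
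\begin{align*}
 \cK(b) = c K_a - t \gamma_{n+1}.
\end{align*}
This is well-defined and continuous also at $t = \pm 1$. In both cases $\cK(b) = - \gamma(b)$ for $|b| = 1$. Hence Lemma~\ref{lem:Bott} applies to
\begin{align*}
 Z(b) = \big( \Pi|_{E_\ell} \big)^{-1} \Pi \, \cK(b) \quad \text{on } E_\ell \otimes \C^N.
\end{align*}
It yields $b \in \B^\nu$, $\tau \in \R$ and $\phi \neq 0$ such that $u := \cK(b) \phi - i \tau \phi$ satisfies $\Pi u = 0$.

We can write $u = c K_a \phi - C \phi$ with $|a| < 1$ and $c > 0$. Here $C = t \gamma_{n+1} + i \tau$ if $n$ is even, whereas $c = 1$, $t = 0$ and $C = i\tau$ if $n$ is odd. By \eqref{eq:Clifford}, $C^* C = t^2 + \tau^2$ and $C^* \kappa_a + \kappa_a C = 0$. As the components of $C \phi$ lie in $H_0^1(\Omega)$, the mixed term may be computed in the whole space:
\begin{align*}
 2 \Real \sa[K_a \phi, C \phi] = \int_{\R^d} (|\xi|^2 - 1) \big\langle (C^* \kappa_a + \kappa_a C) \widehat \phi, \widehat \phi \big\rangle \, d\xi = 0.
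\end{align*}
Together with \eqref{eq:negative} this gives
\begin{align*}
 \sa[u] = c^2 \sa[K_a \phi] + (t^2 + \tau^2) \sa[\phi] < 0,
\end{align*}
in contradiction to \eqref{eq:positive}.
\end{proof}

\section{Domains whose low Neumann eigenfunctions are all symmetric}\label{sec:thin}

We keep the setting of Section~\ref{sec:top} and turn to the case $V = V_0$, in which Proposition~\ref{prop:top} gives no information. Here \eqref{eq:positive} yields
\begin{align}\label{eq:thin}
 \sa[u] \geq 0 \quad \text{for all } u \in H^1(\Omega) \text{ of weight } 1.
\end{align}
This inequality keeps most of $\Omega$ close to the subspace $z = 0$, and it competes with the normalization $\lambda_1 \leq \lambda_k = 1$.

\begin{proposition}\label{prop:low}
If $d \leq 11$, then $V \neq V_0$.
\end{proposition}

\begin{proof}
We assume \eqref{eq:thin} and show that $\lambda_1 > 1$. Let $A(y)$ be the area of the section $\Omega_y = \{z : (z,y) \in \Omega\}$, and let $s = \frac{3}{8\pi} A$. This is a bounded, measurable function with compact support. Among planar sets of given area, the centered disk minimizes $\int r^2$, so $\int_{\Omega_y} r^2 \, dz \geq A(y)^2 / (2\pi)$. For $y_0 \in \R^n$ we apply \eqref{eq:thin} to $u = (x_1 + i x_2) e^{- |y - y_0|/2}$ and get
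\begin{align}\label{eq:average}
 0 \leq \int_\Omega \Big( 2 - \frac34 r^2 \Big) e^{-|y - y_0|} \leq \frac{8\pi}{3} \int_{\R^n} \big( 1 - (s(y) - 1)^2 \big) e^{-|y - y_0|} \, dy.
\end{align}

For $\alpha > 0$ let $G_\alpha$ be the convolution kernel of $(1 - \Delta)^{-\alpha}$ on $\R^n$. It is positive and has integral one, and $G_{(n+1)/2}$ is a constant multiple of $e^{-|y|}$. Put
\begin{align*}
 \Psi_0 = (s - 1)^2 \qquad \text{and} \qquad \Psi_j = G_j * \Psi_0, \quad j = 1, \dots, 5.
\end{align*}
By \eqref{eq:average}, $G_{(n+1)/2} * \Psi_0 \leq 1$. Since $(n+1)/2 \leq 5$, it follows that $\Psi_5 \leq 1$. For $j \geq 1$, the function $\Psi_j$ is continuous and strictly positive, $\Psi_j - 1 \in H^2(\R^n)$, and $(1 - \Delta) \Psi_j = \Psi_{j-1}$. For $F \in C_0^\infty(\R^n)$, integration by parts gives
\begin{align*}
 \int_{\R^n} \Big( |\nabla F|^2 + |F|^2 - \frac{\Psi_{j-1}}{\Psi_j} |F|^2 \Big) = \int_{\R^n} \Psi_j^2 \, \Big| \nabla \frac{F}{\Psi_j} \Big|^2 \geq 0.
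\end{align*}
We average over $j = 1, \dots, 5$. The arithmetic mean of the five quotients $\Psi_{j-1}/\Psi_j$ is at least their geometric mean $(\Psi_0/\Psi_5)^{1/5} \geq \Psi_0^{1/5}$. Thus
\begin{align}\label{eq:Hardy}
 \int_{\R^n} |\nabla F|^2 \geq \int_{\R^n} \big( |s - 1|^{2/5} - 1 \big) |F|^2.
\end{align}

Now let $\phi \in C_0^\infty(\Omega)$. We apply \eqref{eq:Hardy} to $\phi(z,\cdot)$ and the planar Faber--Krahn inequality to $\phi(\cdot,y)$. As $\pi j_0^2 / A = 3 j_0^2 / (8 s) \geq 2.16/s$, this leads to
\begin{align}\label{eq:lower}
 \sa[\phi] \geq \int_\Omega \frac{2.16 - s \big( 2 - |s - 1|^{2/5} \big)}{s} \, |\phi|^2.
\end{align}
For $0 < s \leq 1$ we have $s (2 - |s-1|^{2/5}) \leq 2$. For $s = 1 + w^5$ with $w > 0$,
\begin{align*}
 s \big( 2 - |s-1|^{2/5} \big) = 2 + w^2 (2 w^3 - w^5 - 1).
\end{align*}
The last bracket is negative for $w^2 \geq 2$, and its maximum is $\frac45 (\frac65)^{3/2} - 1 < 0.055$. So the numerator in \eqref{eq:lower} is always at least $0.05$, and $\lambda_1 \geq 1 + 0.05/\sup s > 1$.
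\end{proof}

\begin{proposition}\label{prop:high}
If $d \geq 12$ and $V = V_0$, then $m \geq d$.
\end{proposition}

\begin{proof}
For $u = r^{j-1} (x_1 + i x_2)$, $j \in \N$, inequality \eqref{eq:thin} reads $\int_\Omega r^{2j} \leq (j^2 + 1) \int_\Omega r^{2j - 2}$. Hence
\begin{align}\label{eq:moments}
 \int_\Omega r^2 \leq 2 |\Omega| \qquad \text{and} \qquad \int_\Omega r^6 \leq 100 |\Omega|.
\end{align}
For $\eta \in \B^n$ put $\varkappa = (1 - |\eta|^2)^{1/2}$, and define
\begin{align*}
 u_\eta(x) = \varkappa^{1/2} J_0(\varkappa r) e^{i \eta \cdot y}, \qquad U g = \int_{\B^n} g(\eta) u_\eta \, d\eta.
\end{align*}
Then $U : L^2(\B^n) \to H^1(\Omega)$ is a Hilbert--Schmidt operator with range in $\cS$. The form $- \sa[Ug]$ is therefore represented by a self-adjoint trace class operator $X$ in $L^2(\B^n)$, and $\tr X = - \int_{\B^n} \sa[u_\eta] \, d\eta$. By Lemma~\ref{lem:basic}\,(ii), $X$ has at most $m$ positive eigenvalues. We estimate its trace from both sides, abbreviating $\varrho = \sqrt{2d}$.

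By \eqref{eq:Bessel} and \eqref{eq:moments},
\begin{align*}
 - \sa[u_\eta] = \varkappa^3 \int_\Omega \big( J_0(\varkappa r)^2 - J_1(\varkappa r)^2 \big) \geq \Big( \varkappa^3 - \frac32 \varkappa^5 \Big) |\Omega|.
\end{align*}
The mean value $I_\alpha$ of $\varkappa^\alpha$ over $\B^n$ is a beta integral and satisfies $I_{\alpha + 2} = \frac{\alpha + 2}{\alpha + d} I_\alpha$. In particular, $I_5 \leq I_3/3$ as $d \geq 12$, and $I_3 \geq I_2^{3/2} = (2/d)^{3/2} = 8/\varrho^3$ by Jensen's inequality. Consequently,
\begin{align}\label{eq:traceLower}
 \tr X \geq \frac{4 v_n |\Omega|}{\varrho^3}.
\end{align}

Let $g_1, \dots, g_{m'}$, $m' \leq m$, be orthonormal eigenvectors for the positive eigenvalues of $X$. Then
\begin{align*}
 \tr X \leq - \sum_{j} \sa[U g_j] \leq \sum_j \int_\Omega |U g_j|^2.
\end{align*}
By \eqref{eq:Bessel} we have $|u_\eta|^2 \leq 2/(\pi r)$. Plancherel's theorem in the variable $y$ shows that
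\begin{align*}
 \int_{\{r < \varrho\}} |U g_j|^2 \, dx \leq (2\pi)^n \int_{|z| < \varrho} \frac{2}{\pi |z|} \, dz = 4 \varrho (2\pi)^n.
\end{align*}
For $r \geq \varrho$, Bessel's inequality in $L^2(\B^n)$ gives
\begin{align*}
 \sum_j |U g_j(x)|^2 \leq \frac{2 v_n}{\pi r} \leq \frac{2 v_n r^6}{\pi \varrho^7}.
\end{align*}
Using \eqref{eq:moments} once more, we arrive at
\begin{align}\label{eq:traceUpper}
 \tr X \leq 4 \varrho (2\pi)^n m + \frac{200 \, v_n |\Omega|}{\pi \varrho^7}.
\end{align}

Let $W = v_d |\Omega| / (2\pi)^d$. Since $v_n = d v_d/(2\pi)$ and $\varrho^4 = 4 d^2 \geq 576$, the estimates \eqref{eq:traceLower} and \eqref{eq:traceUpper} imply
\begin{align}\label{eq:mW}
 m \geq \frac{v_n |\Omega|}{(2\pi)^n \varrho^4} \Big( 1 - \frac{50}{\pi \varrho^4} \Big) \geq \Big( \pi - \frac{50}{576} \Big) \frac{W}{2d} \geq \frac{3 W}{2 d}.
\end{align}
It remains to bound $W$ from below. Put $t = d/2 \geq 6$. As $\lambda_1 \leq 1$, the Faber--Krahn inequality and \eqref{eq:zeros} yield
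\begin{align*}
 W \geq \frac{(j_{t-1}/2)^{2t}}{\Gamma(t+1)^2} \geq w(t) := \frac{1}{\Gamma(t+1)^2} \Big( \frac{t + 2.77}{2} \Big)^{2t}.
\end{align*}
Consider $h(t) = \log w(t) - \log \big( \frac43 t (2t - 1) \big)$. We have $w(6) > 97$, so $h(6) > \log (97/88) > 0$. The inequalities $(\log \Gamma)'(t+1) \leq \log (t+1)$ and $\log \frac{t + 2.77}{t + 1} \geq \frac{1.77}{t + 2.77}$ give, for real $t \geq 6$,
\begin{align*}
 h'(t) \geq 2 - 2 \log 2 - \frac{2}{t + 2.77} - \frac1t - \frac{2}{2t - 1} > 0.61 - 0.23 - 0.17 - 0.19 > 0.
\end{align*}
Hence $W > \frac23 d (d-1)$, and \eqref{eq:mW} shows that $m > d - 1$.
\end{proof}

\section{Neumann--Dirichlet eigenvalue inequalities under rotational symmetry}

We now state our main result. For integers $p_1, \dots, p_J \geq 2$ with sum $p \leq d$, the group $O(p_1) \times \dots \times O(p_J)$ acts on
\begin{align*}
 \R^d = \R^{p_1} \times \dots \times \R^{p_J} \times \R^{d-p}
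\end{align*}
factor by factor, and trivially on $\R^{d-p}$. It has the same orbits as $SO(p_1) \times \dots \times SO(p_J)$, so the two groups have the same invariant sets.

\begin{theorem}\label{thm:main}
Let $\Omega \subset \R^d$, $d \geq 3$, be a bounded, connected Lipschitz domain which is invariant under $SO(p_1) \times \dots \times SO(p_J)$, where $p_i \geq 2$ and $p = p_1 + \dots + p_J \leq d$. Then
\begin{align*}
 \mu_{k + \min \{p + 1, d\}} < \lambda_k
\end{align*}
for every $k \in \N$. In particular, if $p \geq d - 1$, then $\mu_{k + d} < \lambda_k$ for every $k \in \N$.
\end{theorem}

The choice $p_i = 2$, $J = \lfloor d/2 \rfloor$ gives \eqref{eq:goal}. Two instances deserve to be stated separately.

\begin{corollary}\label{cor:revolution}
Let $\Omega \subset \R^d$, $d \geq 3$, be a bounded, connected Lipschitz domain. Assume that $\Omega$ is invariant under all rotations about a line, or that $d$ is even and $\Omega$ is a Reinhardt domain in $\C^{d/2}$. Then $\mu_{k+d} < \lambda_k$ for every $k \in \N$.
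\end{corollary}

As in the planar case \cite{R25}, the inequality for $k = 1$ restricts the nodal sets of the low Neumann eigenfunctions.

\begin{corollary}
Let $\Omega$ be as in Theorem~\ref{thm:main}, with $p \geq d - 1$. Then the closure of each nodal domain of a real Neumann eigenfunction for one of the eigenvalues $\mu_2, \dots, \mu_{d+1}$ meets $\partial \Omega$.
\end{corollary}

\begin{proof}
Otherwise the restriction of the eigenfunction to that nodal domain would be an element of $H_0^1(\Omega)$ with Rayleigh quotient at most $\mu_{d+1} < \lambda_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the normalization and notation of Section~\ref{sec:prel}. By Lemma~\ref{lem:basic}\,(i), it suffices to show that $m \geq \min \{p+1, d\}$, and we may assume that $m < d$.

The group $G = O(p_1) \times \dots \times O(p_J)$ acts unitarily on $L^2(\Omega)$. It leaves $E$ and $V$ invariant, and hence also $M$. Let $\cH^q_l$ denote the space of spherical harmonics of degree $l$ in $q \geq 2$ variables. It is an irreducible complex representation of $O(q)$, and $\dim \cH_l^q \geq q$ if $l \geq 1$. Expansion in spherical harmonics in each of the $J$ factors shows that $M$ is a direct sum of irreducible representations of the form
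\begin{align}\label{eq:irreducible}
 \cH^{p_1}_{l_1} \otimes \dots \otimes \cH^{p_J}_{l_J}.
\end{align}

We claim that for each $i$ some summand has $l_i \geq 1$. Choose a two-dimensional plane in $\R^{p_i}$ and apply the results of Sections~\ref{sec:top} and~\ref{sec:thin} to the rotations of this plane. Since $m < d$, Propositions~\ref{prop:low} and~\ref{prop:high} show that $V \neq V_0$. The space $V$ is finite-dimensional and invariant under complex conjugation, which reverses weights. So it has a highest weight $\ell$, and $\ell \geq 1$. By Proposition~\ref{prop:top}, $M_\ell \neq \{0\}$. Thus $O(p_i)$ acts non-trivially on $M$, which proves the claim.

As all $p_i \geq 2$, a non-trivial summand \eqref{eq:irreducible} has dimension at least
\begin{align*}
 \prod_{i : \, l_i \geq 1} p_i \geq \sum_{i : \, l_i \geq 1} p_i.
\end{align*}
By the claim, the dimensions of the non-trivial summands therefore add up to at least $p$. If $p < d$, choose a unit vector $\omega$ in the last factor $\R^{d-p}$. Then $e_\omega$ is $G$-invariant, and so is its orthogonal projection onto $M$, which is non-zero by Lemma~\ref{lem:basic}\,(iii). In this case $M$ also has a trivial summand, and $m \geq p + 1$. The proof is complete.
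\end{proof}

\begin{remark}\label{rem:limits}
The Lipschitz condition was only used to ensure that the Neumann spectrum is discrete. The symmetry, in contrast, is essential to the argument. Inequality \eqref{eq:boost} itself does not rely on it, but \eqref{eq:sum} controls only a sum over several test functions, and it is the maximality of the weight $\ell$ that allows us to discard $T_a f^+$. We do not know a substitute for this step on a general domain.
\end{remark}

The following example shows that the shift in Corollary~\ref{cor:revolution} cannot be increased for $d = 3$.

\begin{example}
On the unit ball in $\R^3$ we have $\lambda_1 = \pi^2$. The positive Neumann eigenvalues are the squares of the positive critical points of the spherical Bessel functions, and the lowest ones are
\begin{align*}
 \mu_2 = \mu_3 = \mu_4 \approx 2.08^2, \qquad \mu_5 = \dots = \mu_9 \approx 3.34^2.
\end{align*}
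Thus $\mu_4 < \lambda_1 < \mu_5$.
\end{example}

\end{document}
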